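# Bound Orbits from Scattering in the Presence of Tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational-wave tails make conservative binary dynamics nonlocal in time, and the usual relation between the scattering and bound radial actions then fails. We show that the scattering action still determines the bound one, with no input from the waveform or the spectrum. When it is continued $N$ times around the energy of the circular orbit, the scattering action grows linearly with $N$, and the slope is the bound action. The result holds at first order in a hereditary interaction that may couple any number of times. It is exact in the eccentricity, the precession and the local dynamics. For the tail at fourth post-Newtonian order we prove that no finite linear combination of these continuations suffices, and we express the bound action through the post-Minkowskian coefficients of the scattering angle.

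## 1 Executive Summary

The elastic four-point amplitude yields the radial action of a hyperbolic encounter [2], whereas waveform models need the radial action of a bound orbit. The Snowmass white paper [1] identifies the passage from one to the other, in the presence of tails, as an open problem. The best available solution [9] adds to the scattering action a correction computed from the waveform.

We solve the problem with elastic data alone. Let $W$ be the hereditary part of the scattering radial action, and let $W^{\rm ell}$ be the corresponding bound action per radial period. At fixed angular momentum, continue $W$ to a bound energy, and then circle the energy of the circular orbit $N-1$ times. Call the result $W_N$. Then

$$
W^{\rm ell}=\lim_{N\to\infty}\,\big(W_{N+1}-W_N\big). \tag{1}
$$

The reason is that $W_N$ is the action of a complex orbit which arrives from infinity in imaginary time, completes $N$ real radial periods, and leaves again.

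## 2 Introduction

For dynamics that is local in time, Kälin and Porto [3] found the boundary-to-bound relation $I_r^{\rm ell}(J)=I_r^{\rm hyp}(J)-I_r^{\rm hyp}(-J)$. Its two terms describe encounters that turn at periastron and at apastron, which are our $N=1$ and $N=0$. Tails enter at fourth post-Newtonian (4PN) order [4]. Cho, Kälin and Porto [5] showed that the relation still captures their logarithms of the binding energy, but misses the remaining terms. One remedy is to subtract the nonlocal part from the post-Minkowskian (PM) result and recompute it on the bound orbit [6]. Another line of work continues waveforms instead of actions [7, 8].

The closest result to ours is due to Porto [9]. He showed that the defect of the boundary-to-bound relation is an integral of the squared, continued waveform along imaginary frequencies, weighted by a Planck factor. His map covers the leading tail to all PN orders, and he also applies it to the 5.5PN tail-of-tail. It requires the waveform as a function of frequency, and it concerns interactions between two times. The action is a single weighted integral of the spectrum, so this leaves open whether the action itself contains enough information.

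We go beyond that work in three respects:

- The only input is the scattering radial action. The map is the same for all kernels in a class that includes iterated tails and couplings of any number of times, and it involves no PN expansion.
- For the leading tail we find how the limit is approached. The first correction is fixed by the soft-graviton factor, and it shows that the limit cannot be replaced by a finite linear formula.
- At 4PN order we turn the PM series into a series that converges on every sheet needed in (1).

We take from [3, 8, 9] the exchange of the turning points and the division of a continued encounter into bound and exterior passages. That a loop adds a period to a single integral is the classical Picard–Lefschetz mechanism. The new step is to iterate the loop for multiple integrals and to extract the rate of growth.

Section 3 fixes the assumptions and Section 4 states the results. Sections 5 and 6 contain the proofs, and Section 7 describes the limitations.

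## 3 Classical Setting

**Local Dynamics.** Consider planar motion with angular momentum $J$ and energy $E$, rest masses excluded. Write the mass shell as $p_r^2=P(r,E,J)$. With subscripts on $P$ denoting derivatives, Hamilton's equations are

$$
\dot r=2p_r/P_E,\qquad \dot p_r=P_r/P_E,\qquad \dot\varphi=-P_J/P_E . \tag{2}
$$

We fix $J$ and assume the following for $r_0\le r\le\infty$ and $E$ in a neighborhood of $[E_c,0]$.

- **(L1)** $P=g(r,E)\,[E-V(r)]$, where $g$ and $V$ are real-analytic in $1/r$, $E$ and $J$. Moreover $g>0$, $P_E>0$ and $P_J=O(r^{-2})$.
- **(L2)** $V(r_0)>0$, and $rV$ has a negative limit at infinity. The only critical point of $V$ is a nondegenerate minimum $V(r_c)=E_c<0$.

Examples are Kepler motion, Schwarzschild geodesics with $J>4GM\mu$, and PN Hamiltonians at large enough $J$. Here $M$ and $\mu$ are the total and reduced masses. Terms containing $\log r$ are counted as part of the perturbation.

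Define $x(r)$, with the sign of $r-r_c$, and an eccentricity $\varepsilon$ by

$$
V=E_c(1-x^2),\qquad E=E_c(1-\varepsilon^2).
$$

Then $x$ is an analytic coordinate, and $1-x$ has a simple zero in $1/r$ at infinity. The solution of (2) is

$$
x=-\varepsilon\cos u,\qquad p_r=\sqrt{g|E_c|}\;\varepsilon\sin u,\qquad dt=\frac{h(x,E)}{(1-x)^2}\,du, \tag{3}
$$

where $h=(1-x)^2P_E\,r'(x)/(2\sqrt{g|E_c|})$ is positive and analytic on $-1\le x\le1$. We set $t=\varphi=0$ at $u=0$.

A scattering orbit covers $-\theta<u<\theta$, where

$$
\varepsilon=-1/\cos\theta,\qquad E=|E_c|\tan^2\theta,\qquad \pi/2<\theta<\pi .
$$

For Kepler motion the scattering angle is $\chi=2\theta-\pi$. A bound energy $E=E_c\tanh^2\beta$, with $\beta>0$, corresponds to all the points

$$
\theta_N=N\pi+i\beta,\qquad N=0,1,2,\dots
$$

We write $T$ for its radial period and $\Phi$ for the angle swept in one period.

**The Path.** We reach $\theta_N$ in three stages.

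1. Pass below $E=0$ on a small half circle, and follow real energies down to $\theta=\pi+ib$, with $b$ large.
2. Move horizontally to $N\pi+ib$. Each step of $\pi$ takes $E$ once around $E_c$.
3. Move vertically to $\theta_N$.

The value of $W$ at the end of this path is $W_N$.

**Hereditary Interactions.** We consider finite sums of terms

$$
W=\int dt_0\,F_0(t_0)\int_{\tau_j>0}d^n\tau\;k(\tau_1,\dots,\tau_n)\prod_{j=1}^nF_j(t_j),\qquad t_j=t_{j-1}-\tau_j, \tag{4}
$$

evaluated on the scattering orbit. The quantity $W^{\rm ell}$ is the same expression on the bound orbit, with $t_0$ restricted to one period. If (4) is added to the action, then at first order $W$ and $W^{\rm ell}$ are the changes of the two radial actions $\int p_r\,dr$ at fixed $E$ and $J$ [4, 5, 10]. In particular $\delta\chi=-\partial_JW$ and $\delta\Phi=-\partial_JW^{\rm ell}$.

Let $\mathcal D$ be a complex neighborhood of $[r_0,\infty)$ that contains a sector around the real axis at large $|r|$. Let $\Sigma$ be the sector $-\pi/8<\arg\tau<5\pi/8$, with bisector $\zeta=e^{i\pi/4}$. We assume:

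- **(H1)** $F_j=f_j\,e^{im_j\varphi}$ with $\sum_jm_j=0$. Each $f_j$ is polynomial in $p_r$ and holomorphic in $r\in\mathcal D$, $E$ and $J$. At large $r$ all $f_j$ are bounded and $f_0=O(|r|^{-1-\eta})$ for some $0<\eta<1$, locally uniformly in the parameters.
- **(H2)** $k$ is holomorphic on $\Sigma^n$ and $|k|\le\kappa(|\tau_1|,\dots,|\tau_n|)$, where $\kappa$ is integrable and nonincreasing in each argument.

Local terms are the case $n=0$.

**Tails.** Collect the derivatives $I_L^{(\ell)}$ and $J_L^{(\ell)}$, $\ell\ge2$, of finitely many source moments into a vector $D$, normalized so that the flux is $\dot D\cdot\dot D$. At any PN order $D=D_\pm+O(|r|^{-\eta})$ at the two ends of the orbit. With $\mathcal M$ the total energy, the leading tail is [4, 5]

$$
W=2G\mathcal M\int dt\,\dot D(t)\cdot\int_0^\infty d\tau\,\log\frac{\tau}{\tau_0}\;\ddot D(t-\tau). \tag{5}
$$

Replacing $\tau_0$ by a multiple of $r$ adds a local term.

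Iterated tails [11] give integrals over $\omega>0$ of the spectrum of a moment times $\omega^a\Pi(\log\omega)$, with $a\ge0$ an integer and $\Pi$ a polynomial. All of these belong to our class. To see this, let $\Theta$ be the step function. Differentiating the Fourier transform $\Gamma(1+s)(-i\omega)^{-1-s}$ of $\Theta(\tau)\tau^s$ at $s=0$ shows that each such weight arises from

$$
\int dt\,\dot D\cdot\big(\partial^p[\Theta\,\Pi_1(\log\tau)]*D\big),\qquad p=a+2,
$$

for a suitable polynomial $\Pi_1$. Put $\varrho=(1-e^{-\tau/\zeta})^p$, in any unit of time. Then

$$
\partial^p[\Theta\,\Pi_1]*D=[\Theta\,\partial^p(\varrho\,\Pi_1)]*D+[\Theta\,(1-\varrho)\Pi_1]*D^{(p)} . \tag{6}
$$

Both kernels on the right are at most logarithmic at $\tau=0$. In $\Sigma$ the first decays as $\tau^{-p}$ times logarithms, and the second decays exponentially. Since $p\ge2$, (H2) holds, and (H1) holds with $F_0=\dot D$.

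## 4 Bound Dynamics from Scattering Data

**The Map.** Our main result is the following.

**Theorem 1.** *Under* (L1), (L2), (H1) *and* (H2), *$W$ continues analytically to every $\theta_N$. For each $\beta>0$ there is a constant $C$, independent of $N$, such that*

$$
\big|W_{N+1}-W_N-W^{\rm ell}\big|\le C\int_{\tau_1+\dots+\tau_n\ge NT/\sqrt2}\kappa\;d^n\tau . \tag{7}
$$

*Hence* (1) *holds, and $W^{\rm ell}=\lim W_N/N$. For $n=0$, $W_{N+1}-W_N=W^{\rm ell}$ for every $N$.*

Two interactions with the same scattering action therefore have the same bound action. If an ansatz is linear in $d$ unknown coefficients, at most $d$ suitable values of $W$ fix $W^{\rm ell}$ at all eccentricities. The theorem also applies to hereditary losses of energy and angular momentum whenever they have the form (4).

Equation (1) can be written as

$$
W^{\rm ell}=(W_1-W_0)+\sum_{N\ge1}(W_{N+1}-2W_N+W_{N-1}).
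$$

The first term is the relation of [3]. The sum supplies, from the action alone, the correction that [9] computes from the waveform.

**Soft Gravitons.** Let $\lambda$ be a real parameter such as $E$, $J$ or $1/c^2$. Suppose that the dynamics and the moments depend analytically on $\lambda$, with the above bounds holding locally uniformly.

**Theorem 2.** *For the leading tail* (5) *and $N\ge1$,*

$$
W_N=N\,W^{\rm ell}+C_0-\frac{2G\mathcal M}{NT}\,D_+\cdot D_-+\rho_N,\qquad \partial_\lambda^j\rho_N=O(N^{j-1-\eta}),\quad j=0,1,2. \tag{8}
$$

*Here $D_\pm$ are continued to $\theta_N$. The quantities $W^{\rm ell}$ and $C_0$ are independent of $N$ and twice differentiable in $\lambda$.*

The zero-frequency limit of the spectrum is $Z=(D_+-D_-)^2/\pi$. By Weinberg's theorem [12] it depends only on the masses, the energy and the scattering angle. The rotational invariants $D_\pm^2$ do not depend on $N$, so (8) gives

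$$
\partial_\lambda^jW^{\rm ell}=\lim_{N\to\infty}\frac1N\,\partial_\lambda^j\Big[W_N-\frac{\pi G\mathcal M}{NT}Z_N\Big],\qquad j=0,1,2, \tag{9}
$$

where $Z_N$ is the continuation of $Z$. The subtraction matters only for $j=2$.

With $\lambda=J$ we obtain the periastron advance from the scattering angle, $\delta\Phi=\lim\delta\chi_N/N$. With $\lambda=1/c^2$, and the overall power of $c$ removed, (9) applies term by term to the 4PN, 5PN and 6PN coefficients.

**No Finite Formula.** The limit in (1) is essential.

**Theorem 3.** *For the 4PN tail there are no constants $c_0,\dots,c_{N_0}$ such that $W^{\rm ell}=\sum_Nc_NW_N$ at all bound energies.*

**Post-Minkowskian Data.** At 4PN order the orbit is Keplerian and $D=\sqrt{G/5}\,\ddot I_{ij}$. Set $G=M=1$ and $j=J/\mu$. In terms of the hyperbolic anomaly $v$,

$$
\mathbf x=-\frac{j^2\cos\theta}{\sin^2\theta}\,\mathbf X,\qquad \mathbf X=(1+\cos\theta\cosh v,\ \sin\theta\sinh v),
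$$

$$
t=t_*s,\qquad t_*=\frac{j^3\cos^2\theta}{\sin^3\theta},\qquad s=\sinh v+v\cos\theta .
$$

Let $q_{ab}$ be the trace-free part of $X_aX_b$, and let $q^{(k)}_{ab}=d^kq_{ab}/ds^k$. Then (5) becomes

$$
W=\frac{2\mu^2\sin^7\theta}{5j^7\cos^6\theta}\,w(\theta)+2\,\Delta E\,\log\frac{t_*}{\tau_0},\qquad 
w=\iint_{v>v'}\log(s-s')\;dq^{(2)}_{ab}(v)\,dq^{(3)}_{ab}(v'). \tag{10}
$$

The radiated energy is elementary [13]:

$$
\Delta E=\frac{2\mu^2}{15j^7}\Big[(96+292\varepsilon^2+37\varepsilon^4)\,\theta-\tfrac13(602+673\varepsilon^2)\tan\theta\Big]. \tag{11}
$$

**Theorem 4.** *The function $w$ is even and holomorphic in the $\theta$-plane cut along $(-\infty,-\pi]\cup[\pi,\infty)$. Consequently*

$$
w=\sum_{n}w_nz^n,\qquad z=\frac{\sqrt3\,\pi-2\sqrt{\pi^2-\theta^2}}{\sqrt3\,\pi+2\sqrt{\pi^2-\theta^2}}, \tag{12}
$$

*converges at every $\theta_N$. The coefficient $w_n$ is fixed by the 4PN tail part of the scattering angle through $O(G^{n+2})$.*

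Inserting (10)–(12) into (1) expresses the bound 4PN tail, for any $0<\varepsilon<1$, as a convergent double limit of PM data.

## 5 Theoretical Structures

This section proves Theorem 1.

**Orbits in Complex Time.** Call a piecewise smooth curve $\Gamma$ through $t=0$ *admissible* if:

- its tangent stays in a closed subsector of $\Sigma$;
- the solution (3) is holomorphic near $\Gamma$, with $r\in\mathcal D$;
- at both ends $r\to\infty$ within a closed subsector of the sector in $\mathcal D$.

Since $\Sigma$ is convex, $\Gamma$ is a graph over the line $\zeta\mathbb R$. Each forward chord lies in $\Sigma$, and its length is at least a fixed fraction of the corresponding arc length. We define $W[\Gamma]$ by (4), with the times ordered along $\Gamma$.

For $E\ne0$ we have $dt/dr=\pm1/v_\infty+O(1/r)$ and $\dot\varphi=O(r^{-2})$ at the ends, where $v_\infty$ is the asymptotic velocity. Thus $F_0$ is integrable on $\Gamma$, the other $F_j$ are bounded, and $W[\Gamma]$ converges absolutely. The same estimates show that the solution is holomorphic in a cone around each end.

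**Lemma 1.** *Let $\Gamma_\theta$ be admissible along a path that starts at a real scattering orbit and avoids $E=0$. Suppose that it varies continuously, as do the directions of its ends. Then $W[\Gamma_\theta]$ is the analytic continuation of $W$.*

*Proof.* Fix $\theta_*$ on the path. For complex parameters near $\theta_*$, the solution is holomorphic in time and in the parameters on a neighborhood of $\Gamma_{\theta_*}$ that includes cones around its ends. The bounds above are uniform there. The integral over the fixed curve $\Gamma_{\theta_*}$ is therefore holomorphic in the parameters.

It remains to show that this integral equals $W[\Gamma_\theta]$ for nearby $\theta$ on the path. Linear interpolation between the two graphs gives a family of admissible curves. For $\delta>0$, replace each $\tau_j$ in $k$ by $\tau_j+\delta\zeta$, and multiply each $F_j$ by $(1+\delta\,t_j^2/\zeta^2)^{-1}$.

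The regulated integrand is a holomorphic form of top degree in $(t_0,\dots,t_n)$, so it is closed. It is regular on the faces $t_j=t_{j-1}$ of the ordered domain, and its restriction to them vanishes. The faces $|t_j|=R$ contribute $O(1/R)$. By Stokes' theorem the two regulated integrals agree.

On $\Sigma$ we have $|\tau+\delta\zeta|\ge|\tau|$, and on $\pm\Sigma$ we have $|1+\delta\,t^2/\zeta^2|\ge1/\sqrt2$. Dominated convergence now allows $\delta\to0$. ∎

**Winding Around the Circular Orbit.** Let $\Gamma_N$ be the contour

$$
-\tfrac12NT-i\infty\ \longrightarrow\ -\tfrac12NT\ \longrightarrow\ \tfrac12NT\ \longrightarrow\ \tfrac12NT+i\infty .
$$

On its real segment the solution is the bound orbit, running for $N$ periods from apastron to apastron. On the two vertical *legs* it is the continuation of that orbit from apastron, with $r$ real and running to infinity.

**Lemma 2.** $W_N=W[\Gamma_N]$.

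*Proof.* We construct admissible curves along the three stages of the path. Since $t$ is odd in $u$, it suffices to describe the outgoing half.

In stage 1, let $u$ run over $[0,\pi/2]$, and then let $x$ run over the real interval $[0,1)$. On the second piece $du=dx/\sqrt{\varepsilon^2-x^2}$. Because ${\rm Im}\,\varepsilon^2\le0$, we have $0\le\arg du\le\pi/2$. If the half circle is small, the phase of $h/(1-x)^2$ is small on both pieces. The curve is therefore admissible, and it varies continuously. Once $E$ is real and negative, it is the path $0\to\pi\to\theta$ in the $u$-plane.

In stage 2, write $\theta=a+ib$ and use the path $0\to a\to a+ib$. On the horizontal piece $|x|\le1/\sinh b$. On the vertical piece, with $u=a+iy$ and $0\le y<b$, the relation $x=\cos u/\cos\theta$ gives

$$
1-x=(1-e^{y-b})\;\frac{1-e^{2ia}e^{-y-b}}{1+e^{2ia}e^{-2b}} .
$$

Uniformly in $a\ge0$, the point $x$ is within $O(e^{-b})$ of $[0,1]$, and $\arg(1-x)=O(e^{-b})$. Also $E=E_c+O(e^{-2b})$. By (3), $\arg dt=\arg du+O(e^{-b})$, and $\arg r=O(e^{-b})$. The curve is admissible for large $b$.

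In stage 3, use the same path with $a=N\pi$. Now $x$ and $E$ are real, and $dt/du>0$. The horizontal piece ends at $x=1/\cosh\beta$, which is the apastron. On the vertical piece

$$
x=\frac{\cosh y}{\cosh\beta},\qquad \varepsilon\sin u=-\,i\,\frac{\sinh y}{\cosh\beta},
$$

independently of $N$. The curve is $\Gamma_N$, and Lemma 1 completes the proof. ∎

**Counting Periods.** Divide $\Gamma_N$ into cells: the incoming leg, the $N$ periods and the outgoing leg. Sort the configurations in (4) by the cells that contain $t_n$ and $t_0$. Translation by a period rotates the orbit by $\Phi$, which leaves the integrand unchanged because $\sum m_j=0$. There are four kinds of contribution:

- $b_j$: both times lie in periods, and these periods are $j$ apart.
- $a_j$: $t_n$ lies on the incoming leg and $t_0$ in the $j$-th period, or on the same leg if $j=0$.
- $c_j$: $t_0$ lies on the outgoing leg and $t_n$ in the $j$-th period from the end, or on the same leg if $j=0$.
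- $d_N$: the two times lie on different legs.

Only the last depends on $N$. Therefore

$$
W_N=\sum_{j=0}^{N-1}(N-j)\,b_j+\sum_{j=0}^{N}(a_j+c_j)+d_N,\qquad W^{\rm ell}=\sum_{j\ge0}b_j ,
$$

and

$$
W_{N+1}-W_N-W^{\rm ell}=-\sum_{j>N}b_j+a_{N+1}+c_{N+1}+d_{N+1}-d_N .
$$

Each of the five terms on the right can be arranged so that $t_0$ lies in a single cell, and its configurations span an arc of length at least $NT$. The integral of $|F_0|$ over a cell is bounded independently of $N$. So are the other $|F_j|$, since $\varphi$ is real on the segment and has bounded imaginary part on the legs. Every chord of $\Gamma_N$ is at least $1/\sqrt2$ times its arc. Assumption (H2) now gives (7). For $n=0$ the right side vanishes. This proves Theorem 1. ∎

## 6 Developing Tools

**The Interaction Between the Ends.** To prove Theorem 2, measure $t$ from the last apastron of $\Gamma_N$ and $t'$ from the first. Define

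$$
\mathcal B_+[\phi]=\Big(\int_0^{i\infty}-\int_0^{\infty}\Big)\dot D\,\phi\,dt,\qquad 
\mathcal B_-[\phi]=\Big(\int_{-i\infty}^0-\int_{-\infty}^0\Big)\dot D\,\phi\,dt' .
$$

On the real half lines $D$ is evaluated on the prolonged bound orbit. There $D=\ddot Q$ with $Q$ bounded, because $\ell\ge2$. For the decaying functions $\phi$ used below, integration by parts gives

$$
\mathcal B_+[\phi]=D_+\phi(0)-\int_0^{i\infty}(D-D_+)\,\phi'\,dt-\dot Q(0)\phi'(0)+Q(0)\phi''(0)+\int_0^\infty Q\,\phi'''\,dt . \tag{13}
$$

The formula for $\mathcal B_-$ is analogous and begins with $-D_-\phi(0)$. These forms make the following expression absolutely convergent:

$$
R_N=2G\mathcal M\;\mathcal B_+\cdot\mathcal B_-\Big[\frac1{NT+t-t'}\Big].
$$

We first show that $W_N-R_N$ is affine in $N$. Lengthen $\Gamma_{N-1}$ by a period at its start, at its end, or at both. Each lengthening adds a chain made of a new period and a new leg, minus the old leg. In $W_{N+1}-2W_N+W_{N-1}$ all pairs of times cancel, except those with one time on each added chain.

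For $N\ge2$ the two chains are disjoint and have no finite endpoints. Integrating by parts in (6) then restores the integrand $2G\mathcal M\,\dot D(t)\cdot\dot D(t')$ divided by the time difference. The same two chains are the changes in $\mathcal B_\pm$ when their base points move outward by a period. Hence $W_N$ and $R_N$ have the same second differences.

Next we estimate $R_N$. On all the rays involved,

$$
|NT+t-t'|\ge(NT+|t|+|t'|)/\sqrt2 .
$$

The five terms in (13) are therefore bounded by relative orders $1$, $N^{-\eta}$, $N^{-1}$, $N^{-2}$ and $N^{-2}$. This gives

$$
R_N=-\frac{2G\mathcal M}{NT}\,D_+\cdot D_-+\rho_N,\qquad \rho_N=O(N^{-1-\eta}).
$$

A derivative in $\lambda$ has the following effects.

- On the kernel or on the legs it leaves these orders unchanged. For the legs this follows from Cauchy's estimate.
- On the relative rotation $N\Phi$ of the two ends it costs a factor $N$.
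- On $Q$ along a real half line it costs a factor $1+|t|$.

The last integral in (13) still converges with two factors of $|t|$, since $\phi'''=O(t^{-4})$. Thus $\partial_\lambda^j\rho_N=O(N^{j-1-\eta})$ for $j\le2$.

Since $R_N\to0$, Theorem 1 identifies the slope of $W_N-R_N$ as $W^{\rm ell}$. The slope and the intercept are linear combinations of $W_1,W_2,R_1,R_2$, so they are twice differentiable. This proves Theorem 2. ∎

**Necessity of the Limit.** At 4PN order $\ddot I_{ij}\to2\mu\,v_\infty^{\langle i}v_\infty^{j\rangle}$, so $D_+\cdot D_-=\frac{16}5GE^2(\cos^2\chi-\frac13)$. At $\theta_N$ this gives

$$
R_N\simeq-\frac{32\,G^2ME^2}{5\,NT}\Big(\cosh^22\beta-\frac13\Big), \tag{14}
$$

with a nonzero coefficient.

The function $W^{\rm ell}$ is the Peters–Mathews sum over harmonics [14], weighted by the logarithm of the frequency. Its terms are even in $\varepsilon$. The bound $|J_m(y)|\le|y/2|^me^{|y|}/m!$ shows that the sum converges uniformly for small complex $\varepsilon$. Hence $W^{\rm ell}$ is single-valued around $E_c$, and it is not identically zero.

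Suppose that $W^{\rm ell}=\sum c_NW_N$. Continuing $m$ times around $E_c$ gives $W^{\rm ell}=\sum c_NW_{N+m}$. By Theorem 2, $\sum c_NR_{N+m}$ is then affine in $m\ge1$. It also tends to zero, so it vanishes.

The sequence $R_N$ thus obeys a nontrivial linear recurrence with constant coefficients. A solution of such a recurrence that tends to zero does so exponentially, which contradicts (14). This proves Theorem 3. ∎

**Resummation.** We now prove Theorem 4. For $k\ge2$ the $q^{(k)}_{ab}$ are rational functions of $e^v$. They are finite at $e^v=0,\infty$, and they have poles only where $ds/dv=\cosh v+\cos\theta$ vanishes.

If ${\rm Re}\cos\theta>-1$, then $ds/dv$ has positive real part for real $v$, and the integral (10) converges. Its integrand contains $\sin\theta$ only through $\sin^2\theta$. So $w$ is holomorphic and even near the interval $(-\pi,\pi)$.

To continue into ${\rm Im}\,\theta>0$, use $\sigma=\varepsilon s=\varepsilon\sinh v-v$. This changes the logarithm by $\log\varepsilon$, which multiplies an elementary function by (11). The critical values of $v\mapsto\sigma$ are

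$$
\pm i(\theta-\tan\theta-\pi)+2\pi ik,\qquad k\in\mathbb Z .
$$

Two of them coincide only if $\tan\theta-\theta\in\pi\mathbb Z$. After a shift of $\theta$ by a multiple of $\pi$, this condition reads $\tan\theta=\theta$. For $\theta=a+ib$ with $b>0$ it requires

$$
\frac{\sin2a}{2a}=\frac{\sinh2b}{2b}\quad(a\ne0),\qquad \tanh b=b\quad(a=0).
$$

Both are impossible.

Start at a real $\theta$ slightly below $\pi$, where the real $\sigma$-axis avoids the critical values. Follow any path into the upper half plane. The critical values move within a vertical strip and never collide. We can therefore carry them along with the flow of a smooth, $2\pi i$-periodic vector field supported in a vertical strip.

This flow takes the real axis to smooth simple curves that avoid the critical values and are real far from the origin. Their lifts to the $v$-plane obey

$$
dv=\frac{d\sigma-\sinh v\,d\varepsilon}{\varepsilon\cosh v-1}.
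$$

The coefficients are bounded while $\sigma$ keeps a positive distance from the critical values. The lifts therefore exist and move by a bounded amount, and the differentials in (10) remain $O(|\sigma|^{-2})\,d\sigma$.

On a simple curve $\log(\sigma-\sigma')$ has a continuous branch for ordered pairs, so the integral converges. For a fixed curve it is locally holomorphic in $\theta$. It is unchanged by small deformations of the curve, by Stokes' theorem, since the logarithm is integrable at the diagonal.

Thus $w$ continues along every path in the upper half plane, and it is single-valued there by the monodromy theorem. Reflection gives the lower half plane.

As a function of $\theta^2$, $w$ is now holomorphic off $[\pi^2,\infty)$. The variable $z$ maps this domain onto the unit disc, which proves the convergence of (12).

Finally, $z=0$ corresponds to $\theta=\pi/2$. At fixed $E$, the quantity $-\cos\theta=(1+2Ej^2/\mu)^{-1/2}$ is an invertible power series in $1/j$. By (10), order $z^n$ of $w$ first enters $W$ at order $j^{-n-1}$, and so enters $\delta\chi$ at order $j^{-n-2}$. This is $O(G^{n+2})$, and Theorem 4 follows. ∎

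**Two Checks.** For a local quantity, (11) gives

$$
\Delta E(\theta+\pi)-\Delta E(\theta)=\frac{64\pi\mu^2}{5j^7}\Big(1+\frac{73}{24}\varepsilon^2+\frac{37}{96}\varepsilon^4\Big),
$$

which is the Peters–Mathews energy loss per orbit [14].

A nonlocal check that uses no time contours is provided by the Morse Hamiltonian $H=\frac12p^2+\frac12e^{-2r}-e^{-r}$, with $D=\dot r$. It does not satisfy (L1)–(L2), but it has the same parametrization and can be solved in frequency space.

The scattering orbit is $v_\infty^2e^r=\varepsilon\cosh(v_\infty t)-1$, with $v_\infty=-\tan\theta$. The Fourier transform of $\ddot r$ is

$$
A(\omega)=2\pi\omega\,\frac{\cosh(\omega\theta/v_\infty)}{\sinh(\pi\omega/v_\infty)} .
$$

Expanding the denominator, we find for $\alpha>2$

$$
\int_0^\infty\frac{d\omega}{\pi}\,\omega^{\alpha-3}A^2=4\pi\Gamma(\alpha)\,v_\infty^\alpha\sum_{k\ge1}k\Big[(2\pi k-2\theta)^{-\alpha}+(2\pi k+2\theta)^{-\alpha}+2(2\pi k)^{-\alpha}\Big].
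$$

At $\theta_N$ we have $v_\infty=-i\Omega$, where $\Omega=\tanh\beta$ is the bound frequency. Only the first term in the bracket grows with $N$. Setting $k=N+m$ and using Lipschitz's summation formula, its slope is

$$
4\pi\Gamma(\alpha)\,\Omega^\alpha\sum_{m\in\mathbb Z}(2\beta+2\pi im)^{-\alpha}=4\pi\,\Omega^\alpha\sum_{n\ge1}n^{\alpha-1}e^{-2n\beta}.
$$

On the bound orbit $\ddot r=2\Omega^2\sum_nn\,e^{-n\beta}\cos n\Omega t$. Weighting the energy per period in each harmonic by $(n\Omega)^{\alpha-3}$ gives exactly the same sum. The derivative at $\alpha=3$ is the logarithmic tail weight.

## 7 Future Directions and Challenges

**Higher Orders.** Our results are of first order in the hereditary interaction. They cover any number of mass insertions, but not the second-order response of the orbit to the tail force. We have not checked whether the memory-like kernels at 5PN [15] satisfy (H2). The unexpanded self-force Green function is singular at null separations and lies outside our assumptions.

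**Truncated Data.** Theorem 1 concerns the unexpanded action. We have justified exchanging its limit with the PN expansion of the leading tail only through 6PN order. Beyond that, subleading terms of $R_N$ can contribute to the slope and would have to be subtracted. For PN-truncated calculations the waveform map of [9] therefore reaches higher orders at present.

**Efficiency.** Theorem 4 is restricted to 4PN order, and a truncation of (12) gives only an approximation to $W_N$. Equation (14) also shows that convergence in $N$ is not uniform as $\varepsilon\to0$, so the circular limit must be taken last. We have not studied the numerical performance of these formulas.

## 8 Coda

For the hereditary interactions considered here, the scattering radial action contains the complete bound radial action. For local dynamics two of its sheets are enough to extract it. With tails it appears as the rate at which the action grows from one sheet to the next.
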